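\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-standard rough singular integral operators]
{A short proof of the boundedness of non-standard rough singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\Omega\in L(\log L)^2(\Sp)$, $d\ge2$, has vanishing first moments and that $\nabla A\in\BMO(\R^d)$. Hu, Tao, Wang and Xue proved that
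$$T_{\Omega,A}f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^{d+1}}\big(A(x)-A(y)-\nabla A(y)\cdot(x-y)\big)f(y)\,dy$$
is bounded on $L^p$ for $1<p<\infty$, that it is of weak type $L\log L$, and that its dual is of weak type $(1,1)$. We give a short proof of all three statements which assumes no result on rough kernels. The $L^2$ bound follows from one frequency splitting, without a $T(1)$ argument. The endpoint bounds follow from an elementary divergence identity and Plancherel's theorem, without microlocal multipliers.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$. Let $\Omega$ be homogeneous of degree zero and integrable on $\Sp$, with
\begin{equation}\label{moment}
\int_{\Sp}\Omega(\theta)\,\theta_\mu\,d\theta=0,\qquad \mu=1,\dots,d,
\end{equation}
and let $A$ be a function with $\nabla A\in\BMO(\R^d)$. We study the non-standard singular integral
\begin{equation}\label{defT}
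T_{\Omega,A}f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^{d+1}}\big(A(x)-A(y)-\nabla A(y)\cdot(x-y)\big)f(y)\,dy
\end{equation}
and its dual form
\begin{equation}\label{defTT}
\widetilde T_{\Omega,A}f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^{d+1}}\big(A(x)-A(y)-\nabla A(x)\cdot(x-y)\big)f(y)\,dy.
\end{equation}
These are relatives of Calder\'on's commutator \cite{Cal}. Because $\nabla A$ may be unbounded, their kernels need not obey the standard estimates, however smooth $\Omega$ is.

For smooth $\Omega$, the $L^p$ bounds for $T_{\Omega,A}$ go back to Cohen \cite{Coh}, and the $L\log L$ endpoint estimate to Hu and Yang \cite{HY}. Hofmann \cite{Hof} obtained the $L^p$ bounds for $\Omega\in L^q(\Sp)$, $q>1$, by a $T(1)$ theorem. For comparison, the convolution operator with a mean zero kernel $\Omega(z)|z|^{-d}$ and $\Omega\in L\log L$ is bounded on $L^p$ by Calder\'on and Zygmund \cite{CZ}. It is of weak type $(1,1)$ by Seeger \cite{See}, after work of Christ \cite{Chr} and of Christ and Rubio de Francia \cite{CR}. Hu and Tao \cite{HT} proved the endpoint estimate for its $\BMO$ commutator when $\Omega\in L(\log L)^2$.

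Hu, Tao, Wang and Xue \cite{HTWX} reached the class $L(\log L)^2$ for \eqref{defT} and \eqref{defTT}. Their $L^2$ proof is a case analysis over three scale parameters and the level sets of $\Omega$. It relies on several $T(1)$ estimates from \cite{Hof} and on the boundedness of rough commutators. Their endpoint proof adapts Seeger's microlocal decomposition to non-convolution kernels, following Ding and Lai \cite{DL}, and in addition quotes Seeger's theorem and the main estimate of \cite{HT}. For later work on $T_{\Omega,A}$ see \cite{LTZ} and its references. The microlocal scheme also underlies the recent endpoint theorem of Lin and Xue \cite{LX} on maximal commutators. This suggests the following question.

\medskip
\textbf{Question.} Can the $L(\log L)^2$ results be derived directly from Plancherel's theorem and the basic properties of $\BMO$?
\medskip

We show that they can. The next three statements are Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{HTWX}; the contribution of this paper is their proof.

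\begin{theorem}\label{thm1}
Let $\Omega\in L(\log L)^2(\Sp)$ satisfy \eqref{moment}, and let $\nabla A\in\BMO(\R^d)$. Then $T_{\Omega,A}$ and $\widetilde T_{\Omega,A}$ are bounded on $L^2(\R^d)$.
\end{theorem}

\begin{theorem}\label{thm2}
Put $\Phi(t)=t\log(e+t)$. Under the hypotheses of Theorem \ref{thm1}, for all $\lambda>0$,
\begin{align}
\big|\{x\in\R^d:|T_{\Omega,A}f(x)|>\lambda\}\big|&\lesssim\int_{\R^d}\Phi\Big(\frac{|f(x)|}{\lambda}\Big)dx,\label{weak1}\\
\big|\{x\in\R^d:|\widetilde T_{\Omega,A}f(x)|>\lambda\}\big|&\lesssim\lambda^{-1}\|f\|_1.\label{weak2}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypotheses, with $p'=p/(p-1)$,
$$\|T_{\Omega,A}f\|_p\lesssim\begin{cases}p'^2\|f\|_p,&1<p\le2,\\ p\,\|f\|_p,&2<p<\infty.\end{cases}$$
\end{corollary}

\begin{remark}
We prove that the integrals over $\ep<|x-y|\le R$ in \eqref{defT} and \eqref{defTT} are uniformly bounded on $L^2$, and that for $f\in L^2$ they converge in $L^2_{\rm loc}$ as $\ep\to0$, $R\to\infty$. This limit is our principal value. It agrees almost everywhere with the pointwise limit wherever that exists. Beyond $L^2$ the operators are extended by continuity, as usual. The weighted inequalities for bounded $\Omega$, which form a separate part of \cite{HTWX}, are not considered here.
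\end{remark}

Theorem \ref{thm1} is proved in Section \ref{sec2}. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Section \ref{sec3}.

Here are the ideas and their origins. In Section \ref{sec2} we split $A$ at the frequency of $f$. This is the decomposition of Coifman and Meyer \cite{CM} and Bony \cite{Bon}, which Chen and Ding \cite{CD} applied to rough commutators. The high frequencies of $A$ produce ordinary paraproducts. For the low frequencies, orthogonality leaves only one frequency annulus to consider. There we localize and subtract an affine function from $A$, as in \cite{Hof,HTWX}. Our cutoffs are band-limited, so Fourier decay of the kind used in \cite{DR} applies at once.

In Section \ref{sec3} we estimate the bad part of the Calder\'on--Zygmund decomposition in $L^2$, after removing the large values of $\Omega$, as in \cite{Chr,CR,See}. The decomposition into sectors, the overlap bound for tubes and the count of directions almost orthogonal to a frequency are Seeger's \cite{See}. The splitting of $T_{\Omega,A}b_Q$ and $\widetilde T_{\Omega,A}b_Q$ into two terms is from \cite{HTWX}. Three observations shorten the argument.
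\begin{itemize}
\item The derivative of a sector piece along its axis is the divergence of a small vector field; see \eqref{div}. This replaces the microlocal multipliers and the $L^1$ estimates for their complements.
\item The resulting estimate allows a different convolution kernel for each cube. So $A$ can be absorbed into the kernel.
\item The remaining $\BMO$ factor is close to a difference quotient of unimodular functions, and these do not affect $L^2$ norms. This variant of the conjugation method of Coifman, Rochberg and Weiss \cite{CRW} replaces the appeal to \cite{HT}. (In \cite{LX}, analytic conjugation is applied to the microlocal multipliers.)
\end{itemize}

We now fix notation. By linearity we may assume that $A$ is real, that $\|\partial_\mu A\|_{\BMO}\le1$ for all $\mu$, and that $\int_{\Sp}|\Omega|\log^2(e+|\Omega|)\le1$. The constants implicit in $\lesssim$ then depend only on $d$ and on fixed auxiliary functions. By the John--Nirenberg and Morrey inequalities, $A$ is continuous and grows at most polynomially. We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and call ${\rm supp}\,\widehat f$ the spectrum of $f$. Also $z'=z/|z|$, $\psi_t=t^{-d}\psi(\cdot/t)$ and $\langle f,g\rangle=\int fg$. A cube $Q$ has center $c_Q$ and side length $\ell(Q)$, and $\langle f\rangle_Q$ is the mean of $f$ on $Q$. Set
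$$k(z)=\frac{\Omega(z)}{|z|^{d+1}},\qquad K(z)=z\,k(z),\qquad \omega_n=2^{-n/8}+\int_{\{|\Omega|>2^{n/8}\}}|\Omega|\,d\theta .$$
Summing under the integral sign gives
\begin{equation}\label{omega}
\sum_{n\ge0}(n+1)\,\omega_n\lesssim1 .
\end{equation}

We use three textbook facts about a function $a$ with $\|a\|_{\BMO}\le1$; see \cite[Sections 3.1 and 3.3]{Gra}. Let $\psi,\varphi$ be Schwartz functions and $Q$ a cube. First,
\begin{equation}\label{B1}
\Big|\psi_{\ell(Q)}*a(x)-\langle a\rangle_Q\int\psi\Big|\lesssim\log\Big(2+\frac{|x-c_Q|}{\ell(Q)}\Big).
\end{equation}
Second, by the John--Nirenberg inequality and $|\langle a\rangle_{2^nQ}-\langle a\rangle_Q|\lesssim n$, there is $c=c(d)>0$ such that
\begin{equation}\label{B2}
\big\langle|a-\langle a\rangle_Q|^2\big\rangle_{2^nQ}\lesssim(n+1)^2,\qquad
\big\langle e^{c|a-\langle a\rangle_Q|}\big\rangle_{2^nQ}\lesssim2^n\qquad(n\ge0).
\end{equation}
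Third, if $\int\psi=0$, then Carleson's inequality gives
\begin{equation}\label{B3}
\sum_{n\in\Z}\big\|(\psi_{2^n}*a)(\varphi_{2^n}*f)\big\|_2^2\lesssim\|f\|_2^2 .
\end{equation}

\section{$L^2$ boundedness for $\Omega\in L(\log L)^2(\Sp)$}\label{sec2}

Choose a real radial Schwartz function $\rho$ with $\widehat\rho=1$ for $|\xi|\le1/2$ and $\widehat\rho=0$ for $|\xi|\ge1$. Put
$$P_tF=\rho_t*F,\qquad S_n=P_{2^n},\qquad\Delta_n=S_n-S_{n+1}.$$
The spectrum of $\Delta_nF$ lies in $\{1/4\le2^n|\xi|\le1\}$. For an integrable, compactly supported $h$, define
\begin{equation}\label{three}
\begin{aligned}
T[h,B]f(x)&=\int h(x-y)\big(B(x)-B(y)-\nabla B(y)\cdot(x-y)\big)f(y)\,dy\\
&=\Big(B\,(h*f)-h*(Bf)-\sum_\mu(z_\mu h)*(f\,\partial_\mu B)\Big)(x).
\end{aligned}
\end{equation}
This does not change when an affine function is added to $B$. Let $k_{\ep,R}$ and $K_{\ep,R}$ be the restrictions of $k$ and $K$ to $\{\ep<|z|\le R\}$. The truncations of $T_{\Omega,A}$ are the operators $T[k_{\ep,R},A]$.

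The first three lemmas are standard, and we include their short proofs.

\begin{lemma}\label{smooth}
For $t>0$ we have $|A-P_tA|\lesssim t$ and
$$|\nabla P_tA(x)-\nabla P_tA(y)|\lesssim\log(1+|x-y|/t).$$
\end{lemma}

\begin{proof}
If $\int\psi=0$, then \eqref{B1} with $c_Q=x$ gives $|\psi_t*\partial_\mu A(x)|\lesssim1$. Hence $\partial_tP_tA=-\sum_\mu(z_\mu\rho)_t*\partial_\mu A$ is bounded, which proves the first claim. In the same way $|\nabla^2P_tA|\lesssim1/t$, which proves the second claim for $|x-y|\le t$. For $|x-y|>t$, apply \eqref{B1} at $x$ and at $y$, with $c_Q=y$ and $\ell(Q)=t$.
\end{proof}

\begin{lemma}\label{fourier}
{\rm(i)} Let $h(z)=\Omega(z)|z|^{-d}q(z')\phi(|z|/r)$, where $|q|\le1$, and $\phi$ vanishes outside $[1/2,1]$ and has total variation $\lesssim1$ on $\R$. Then $|\widehat h(\xi)|\lesssim\omega_n$ whenever $n\ge0$ and $r|\xi|\ge2^{n-3}$.

{\rm(ii)} Put $m_{\ep,R}=\widehat{k_{\ep,R}}-\widehat{k_{\ep,R}}(0)$. Then $|\widehat{K_{\ep,R}}(\xi)|\lesssim1$ and $|m_{\ep,R}(\xi)|\lesssim|\xi|$. Both functions converge pointwise as $\ep\to0$, $R\to\infty$.
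\end{lemma}

\begin{proof}
Polar coordinates and one integration by parts in the radius give
$$|\widehat h(\xi)|\lesssim\int_{\Sp}|\Omega(\theta)|\min\{1,|r\theta\cdot\xi|^{-1}\}\,d\theta .$$
Bound the minimum by $1$ where $|\Omega|>2^{n/8}$, and by $|r\theta\cdot\xi|^{-1/2}$ elsewhere. The latter region contributes $O(2^{n/8-n/2})$, so (i) follows.

For (ii), cut $K_{\ep,R}$ into the shells $r/2<|z|\le r$, $r\in2^{\Z}$. The Fourier transform of one piece is $O(r|\xi|)$ by \eqref{moment}. By (i), it is $O(\omega_n)$ when $2^n\le r|\xi|<2^{n+1}$, $n\ge0$. So \eqref{omega} and dominated convergence give the claims for $\widehat{K_{\ep,R}}$. The other claims follow from $m_{\ep,R}(\xi)=-i\int_0^1\xi\cdot\widehat{K_{\ep,R}}(s\xi)\,ds$.
\end{proof}

In particular, the operators $T_\mu f={\rm p.v.}\,K_\mu*f$, where $K_\mu=z_\mu k$, exist as $L^2$ limits and are bounded on $L^2$.

\begin{lemma}\label{para}
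Let $\widehat\psi\in C_c^\infty(\R^d\setminus\{0\})$, $\widehat\varphi\in C_c^\infty(\R^d)$ and $\|a\|_{\BMO}\le1$. Uniformly over finite sets of integers $n$,
$$\Big\|\sum_n(\psi_{2^n}*a)(\varphi_{2^n}*f)\Big\|_2\lesssim\|f\|_2 .$$
\end{lemma}

\begin{proof}
After splitting $\varphi$ in two, we may assume that $\widehat\varphi$ either is supported in a sufficiently small ball about $0$ or vanishes near $0$. In the first case the $n$th term has spectrum in $\{|\xi|\approx2^{-n}\}$, so Plancherel's theorem and \eqref{B3} apply. In the second case the $n$th term is unchanged by $S_{n-n_0}$, for some fixed $n_0$. The pairing of the sum with $g\in L^2$ is therefore at most
$$\Big(\sum_n\|(\psi_{2^n}*a)\,S_{n-n_0}g\|_2^2\Big)^{1/2}\Big(\sum_n\|\varphi_{2^n}*f\|_2^2\Big)^{1/2}\lesssim\|g\|_2\|f\|_2,$$
again by \eqref{B3} and Plancherel's theorem.
\end{proof}

The next lemma is the main step of this section.

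\begin{lemma}\label{single}
Let $B=S_4A$, and let $f$ be a Schwartz function with spectrum in $\{1/4\le|\xi|\le1\}$. Then $\|T[k_{\ep,R},B]f\|_2\lesssim\|f\|_2$, uniformly in $\ep$ and $R$.
\end{lemma}

\begin{proof}
Write $k_{\ep,R}=\sum_{j\ge0}h_j$, where $h_0$ is the restriction to $|z|\le1$, and $h_j$ is the restriction to $2^{j-1}<|z|\le2^j$ for $j\ge1$. By Lemma \ref{smooth} the Taylor remainder of $B$ is $O(|x-y|^2)$. Since $\int_{|z|\le1}|z|^2|k(z)|\,dz\lesssim1$, the operator $T[h_0,B]$ is bounded on $L^2$. By \eqref{omega}, it remains to show that
\begin{equation}\label{shell}
|\langle T[h_j,B]f,g\rangle|\lesssim j\,\omega_j\|f\|_2\|g\|_2
\end{equation}
for $j\ge1$ and Schwartz $g$.

Put $r=2^j$. Take a real radial Schwartz function $\eta\ne0$ with spectrum in $\{|\xi|\le1/16\}$, and set $\eta^u(x)=\eta(x/r-u)$ for $u\in\R^d$. Then
$$\int\eta^u(x)\eta^u(y)\,du=\sigma\Big(\frac{x-y}r\Big),\qquad\sigma(z)=(2\pi)^{-d}\int|\widehat\eta(\xi)|^2\cos(z\cdot\xi)\,d\xi .$$
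The function $\sigma$ is smooth, radial and positive on $\{|z|\le1\}$. Define
$$h(z)=h_j(z)/\sigma(z/r),\qquad B^u(x)=B(x)-B(ru)-\nabla B(ru)\cdot(x-ru).$$
By Fubini's theorem,
\begin{equation}\label{local}
\langle T[h_j,B]f,g\rangle=\int\big\langle T[h,B^u](\eta^uf),\eta^ug\big\rangle\,du .
\end{equation}
Lemma \ref{smooth} gives $|\nabla B^u(x)|\lesssim\log(1+|x-ru|)\lesssim j(1+|x/r-u|)$, so
$$r^{-1}|B^u(x)|+|\nabla B^u(x)|\lesssim j\,(1+|x/r-u|)^2 .$$
Both $B^u$ and $\eta^u$ have spectrum in $\{|\xi|\le1/16\}$. Hence $\eta^uf$, $B^u\eta^uf$ and $\eta^uf\,\nabla B^u$ have spectrum in $\{|\xi|\ge1/8\}$. On that set $r|\widehat h|+|\widehat{z_\mu h}|\lesssim\omega_j$, by Lemma \ref{fourier}(i). Apply Plancherel's theorem to the three terms in \eqref{three}, moving the factor $B^u$ in the first term onto $\eta^ug$. This yields
$$\big|\big\langle T[h,B^u](\eta^uf),\eta^ug\big\rangle\big|\lesssim j\,\omega_j\|w^uf\|_2\|w^ug\|_2,\qquad w^u(x)=(1+|x/r-u|)^2|\eta^u(x)| .$$
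The integral $\int w^u(x)^2du$ is a finite constant independent of $x$ and $r$. So the Cauchy--Schwarz inequality in \eqref{local} proves \eqref{shell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$, so that $f=\sum_l\Delta_lf$ is a finite sum. With $H_l=A-S_{l+4}A$ we have
$$T[k_{\ep,R},A]f=\sum_lT[k_{\ep,R},S_{l+4}A]\Delta_lf+\sum_lT[k_{\ep,R},H_l]\Delta_lf=:{\rm I}+{\rm II}.$$

\noindent\textbf{Contribution of I.} The $l$th term has spectrum in $\{1/8\le2^l|\xi|\le2\}$. Its norm is $\lesssim\|\Delta_lf\|_2$ by Lemma \ref{single}, applied to $2^{-l}A(2^l\cdot)$ and $(\Delta_lf)(2^l\cdot)$. Hence $\|{\rm I}\|_2^2\lesssim\sum_l\|\Delta_lf\|_2^2\lesssim\|f\|_2^2$.

\medskip
\noindent\textbf{Contribution of II.} By Lemma \ref{smooth}, $H_l$ is bounded and $H_l=\sum_{n\le l+3}\Delta_nA$ with uniform convergence. Thus, in the sense of distributions,
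\begin{align*}
\Pi_1f&:=\sum_lH_l\,\nabla\Delta_lf=\sum_n(2^{-n}\Delta_nA)(2^n\nabla S_{n-3}f),\\
\Pi_2f&:=\sum_l(\nabla H_l)\,\Delta_lf=\sum_n(\Delta_n\nabla A)(S_{n-3}f).
\end{align*}
Here $2^{-n}\Delta_nA=\sum_\mu\psi^\mu_{2^n}*\partial_\mu A$, where $\widehat{\psi^\mu}(\xi)=-i\xi_\mu|\xi|^{-2}(\widehat\rho(\xi)-\widehat\rho(2\xi))$. So Lemma \ref{para} gives
\begin{equation}\label{Pi}
\|\Pi_1f\|_2+\|\Pi_2f\|_2\lesssim\|f\|_2 .
\end{equation}
Let $M$ be the Fourier multiplier with symbol $m_{\ep,R}$, and put $F=\sum_lH_l\Delta_lf\in L^2$. The constant $\widehat{k_{\ep,R}}(0)$ cancels between the first two terms of \eqref{three}. Hence
$${\rm II}=\sum_lH_l\,\Delta_lMf-MF-K_{\ep,R}*\Pi_2f,$$
with a scalar product in the last convolution. We bound the three terms by Lemma \ref{fourier}(ii) and \eqref{Pi}. For the first, write $Mf=\sum_\mu\partial_\mu f_\mu$ with $\widehat{f_\mu}=-i\xi_\mu|\xi|^{-2}m_{\ep,R}\widehat f$. That term is then the sum over $\mu$ of the $\mu$th component of $\Pi_1f_\mu$, and $\|f_\mu\|_2\lesssim\|f\|_2$. For the second, $\|MF\|_2\lesssim\|\nabla F\|_2=\|\Pi_1f+\Pi_2f\|_2$. For the third, $\widehat{K_{\ep,R}}$ is bounded. So $\|{\rm II}\|_2\lesssim\|f\|_2$.

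\medskip
\noindent\textbf{Passage to the limit.} Each truncation is continuous from $L^2$ to $L^1_{\rm loc}$, so the uniform bound extends to all $f\in L^2$. It also holds for the truncations of $\widetilde T_{\Omega,A}$, since these are the transposes of the truncations of $-T_{\Omega(-\cdot),A}$. For $f\in C_c^\infty$ the two truncated operators give
$$A\,Mf-M(Af)-K_{\ep,R}*(f\nabla A)\quad\text{and}\quad A\,Mf-M(Af)-\nabla A\cdot(K_{\ep,R}*f).$$
Here $f,Af\in W^{1,2}$, $f\nabla A\in L^2$ and $\widehat f\in L^1$. By Lemma \ref{fourier}(ii), $K_{\ep,R}*f$ converges uniformly, while $Mf$, $M(Af)$ and $K_{\ep,R}*(f\nabla A)$ converge in $L^2$. So both expressions converge in $L^2_{\rm loc}$. By the uniform bound this convergence extends to every $f\in L^2$, and the limits have norm $\lesssim\|f\|_2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

It is enough to treat $\lambda=1$ and bounded, compactly supported $f$. Indeed, suppose that the right side of \eqref{weak1} or \eqref{weak2} is finite. The special case, applied to differences, shows that the images of $f\chi_{\{|x|\le N,\,|f|\le N\}}$ converge in measure as $N\to\infty$. The inequality then passes to the limit.

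For $f\in L^1\cap L^2$, let $f=g+\sum_Qb_Q$ be the Calder\'on--Zygmund decomposition at height $1$. The cubes are disjoint, $\sum|Q|\le\|f\|_1$, $\langle|f|\rangle_Q\lesssim1$ and $\|g\|_2^2\lesssim\|f\|_1$. The functions $b_Q=(f-\langle f\rangle_Q)\chi_Q$ satisfy
$$\int b_Q=0,\qquad\|b_Q\|_1\lesssim|Q|,$$
and their sum converges in $L^2$. For a finite subfamily $\mathcal S$ of the cubes put
$$\Lambda=\sum_{Q\in\mathcal S}|Q|\le\|f\|_1,\qquad E=\bigcup_{Q\in\mathcal S}5Q .$$
If $T$ is a bounded linear operator on $L^2$, then Chebyshev's inequality and Fatou's lemma give
\begin{equation}\label{CZ}
|\{|Tf|>1\}|\lesssim\|f\|_1+\sup_{\mathcal S}\Big|\Big\{x\notin E:\Big|\sum_{Q\in\mathcal S}Tb_Q(x)\Big|>\frac12\Big\}\Big| .
\end{equation}

From now on $\mathcal S$ is fixed, and all sums over cubes run over $\mathcal S$. Call a function $G$ \emph{admissible} if, almost everywhere outside $E$,
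$$G=G_1+G_2\qquad\text{with}\qquad\|G_1\|_1+\|G_2\|_2^2\lesssim\Lambda .$$
A sum of boundedly many admissible functions is admissible. Every admissible $G$ satisfies $|\{x\notin E:|G(x)|>1/4\}|\lesssim\|f\|_1$.

Both endpoint estimates rest on the following lemma.

\begin{lemma}\label{key}
Let $n\ge1$ and $r_Q=2^n\ell(Q)$. Let $\Theta$ be bounded and homogeneous of degree zero. For each $Q$, let $L_Q\in C^1(\R^d)$ be supported in $\{r_Q/2\le|z|\le2r_Q\}$, with $|L_Q|+r_Q|\nabla L_Q|\le r_Q^{-d}$. Then
$$\Big\|\sum_Q(\Theta L_Q)*b_Q\Big\|_2\lesssim2^{-n/2}\|\Theta\|_\infty\Lambda^{1/2}.$$
\end{lemma}

\begin{proof}
Assume $\|\Theta\|_\infty=1$ and put $\delta=2^{-n}$. Let $\{e_\nu\}$ be a maximal $\delta$-separated subset of $\Sp$; it has $O(\delta^{1-d})$ elements. Partition $\Sp$ into Borel sets $\Gamma_\nu\subset\{\theta:|\theta-e_\nu|\le\delta\}$. The function to be estimated is $\sum_\nu u_\nu$, where
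$$u_\nu=\sum_Qh_{Q,\nu}*b_Q,\qquad h_{Q,\nu}(z)=\Theta(z)\chi_{\Gamma_\nu}(z')L_Q(z).$$

\noindent\textbf{Step 1. A positive majorant.} Fix $\nu$ and complete $e_\nu$ to an orthonormal basis. Let $\tau_Q$ be the box centered at $c_Q$ with side $C\ell(Q)/\delta$ along $e_\nu$ and sides $C\ell(Q)$ along the other basis vectors. Choose $C=C(d)$ so large that
$$Q+\{s\theta:0\le s\le2r_Q,\ \theta\in\Gamma_\nu\}\subset\tau_Q .$$
Since $r_Q^{-d}|Q|=\delta^d$, we have
$$|u_\nu|\lesssim U_\nu:=\delta^d\sum_Q\chi_{\tau_Q}.$$
If $\ell(Q')\le\ell(Q)$ and $\tau_{Q'}$ meets $\tau_Q$, then $Q'\subset\tau_{Q'}\subset3\tau_Q$. The cubes are disjoint and $|\tau_Q|=C^d\delta^{-1}|Q|$. Therefore
\begin{equation}\label{tubes}
\|U_\nu\|_2^2\le2\delta^{2d}\sum_Q\sum_{Q'\subset3\tau_Q}|\tau_{Q'}|\lesssim\delta^{2d-1}\sum_Q|\tau_Q|\lesssim\delta^{2d-2}\Lambda .
\end{equation}

\noindent\textbf{Step 2. The divergence identity.} We claim that there is a vector field $V_\nu$ such that, as distributions,
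\begin{equation}\label{div}
e_\nu\cdot\nabla u_\nu=\dv V_\nu,\qquad|V_\nu|\lesssim\delta\,U_\nu .
\end{equation}
Fix $Q$, write $h=h_{Q,\nu}$, and split
$$e_\nu\cdot\nabla h=\dv\big((e_\nu-z')h\big)+h^\sharp,\qquad h^\sharp=\dv(z'h).$$
Since $|e_\nu-z'|\le\delta$ where $h\neq0$, we have $|((e_\nu-z')h)*b_Q|\lesssim\delta^{d+1}\chi_{\tau_Q}$. The term $h^\sharp$ involves only a radial derivative. Indeed, pairing with a test function and integrating by parts along each ray gives
$$h^\sharp(z)=\Theta(z)\chi_{\Gamma_\nu}(z')\Big(z'\cdot\nabla L_Q(z)+\frac{d-1}{|z|}L_Q(z)\Big),\qquad\text{so}\quad|h^\sharp|\lesssim r_Q^{-d-1}.$$
Because $b_Q$ has mean zero,
$$h^\sharp*b_Q(x)=\int\big(h^\sharp(x-y)-h^\sharp(x-c_Q)\big)b_Q(y)\,dy=\dv W_Q(x),$$
where
$$W_Q(x)=-\int_Q\int_0^1(y-c_Q)\,h^\sharp\big(x-c_Q-s(y-c_Q)\big)\,b_Q(y)\,ds\,dy .$$
For smooth $h^\sharp$ this is the fundamental theorem of calculus, and the general case follows by mollification. The field $W_Q$ vanishes outside $\tau_Q$, and $|W_Q|\lesssim\ell(Q)r_Q^{-d-1}|Q|=\delta^{d+1}$. So \eqref{div} holds with
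$$V_\nu=\sum_Q\Big(\big((e_\nu-z')h_{Q,\nu}\big)*b_Q+W_Q\Big).$$

\noindent\textbf{Step 3. Summing over the sectors.} Put $w_\nu(\xi)=1+\delta^{-1}|e_\nu\cdot\xi'|$. The Fourier transform of \eqref{div} gives $w_\nu|\widehat{u_\nu}|\le|\widehat{u_\nu}|+\delta^{-1}|\widehat{V_\nu}|$. Hence $\|w_\nu\widehat{u_\nu}\|_2\lesssim\|U_\nu\|_2$. The caps of radius $\delta/2$ about the points $e_\nu$ are disjoint, so for every $\xi\ne0$,
$$\sum_\nu w_\nu(\xi)^{-2}\lesssim\delta^{1-d}\int_{\Sp}\frac{d\theta}{(1+\delta^{-1}|\theta\cdot\xi'|)^2}\lesssim\delta^{2-d}.$$
By Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{tubes},
\[
\Big\|\sum_\nu u_\nu\Big\|_2^2\lesssim\delta^{2-d}\sum_\nu\|w_\nu\widehat{u_\nu}\|_2^2\lesssim\delta^{2-d}\,\delta^{1-d}\,\delta^{2d-2}\Lambda=\delta\Lambda .\qedhere
\]
\end{proof}

To apply the lemma, split $\Omega=\Omega_n+\Omega^n$, where $\Omega^n=\Omega\chi_{\{|\Omega|>2^{n/8}\}}$. Fix a smooth $\phi$ supported in $\{1/2\le|z|\le2\}$ with $\sum_{n\in\Z}\phi(2^{-n}z)=1$ for $z\ne0$.

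\begin{lemma}\label{conv}
Suppose that $L_Q\in C^1(\R^d\setminus\{0\})$ and, uniformly in $Q$,
$$|L_Q(z)|+|z||\nabla L_Q(z)|\lesssim|z|^{-d}\log\big(2+|z|/\ell(Q)\big).$$
Then $\sum_Q(\Omega L_Q)*b_Q$ is admissible.
\end{lemma}

\begin{proof}
Put $L_{Q,n}(z)=L_Q(z)\phi\big(z/(2^n\ell(Q))\big)$. If $x\notin E$ and $y\in Q$, then $|x-y|\ge2\ell(Q)$. So, outside $E$,
\begin{equation}\label{uv}
(\Omega L_Q)*b_Q=\sum_{n\ge1}(u_{Q,n}+v_{Q,n}),
\end{equation}
where $u_{Q,n}=(\Omega_nL_{Q,n})*b_Q$ and $v_{Q,n}=(\Omega^nL_{Q,n})*b_Q$. We have $\|v_{Q,n}\|_1\lesssim n\,\omega_n|Q|$. Lemma \ref{key}, applied to $L_{Q,n}/(Cn)$, gives $\|\sum_Qu_{Q,n}\|_2\lesssim n2^{-3n/8}\Lambda^{1/2}$. Now sum in $n$, using \eqref{omega}.
\end{proof}

Taking $L_Q(z)=z_\mu|z|^{-d-1}$ and using \eqref{CZ}, we recover the case of Seeger's theorem that we need:
\begin{equation}\label{seeger}
|\{|T_\mu F|>\lambda\}|\lesssim\lambda^{-1}\|F\|_1,\qquad F\in L^1\cap L^2 .
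\end{equation}

\subsection{Proof of \eqref{weak1}}

Let $A_Q(x)=A(x)-\langle\nabla A\rangle_Q\cdot x$, and for $x\notin5Q$ put
$$\mathcal C_Q(x)=\int k(x-y)\big(A_Q(x)-A_Q(y)\big)b_Q(y)\,dy .$$
Replacing $A$ by $A_Q$ changes neither \eqref{defT} nor \eqref{defTT}. So, almost everywhere outside $5Q$,
\begin{align}
T_{\Omega,A}b_Q&=\mathcal C_Q-\sum_\mu T_\mu(b_Q\,\partial_\mu A_Q),\label{split1}\\
\widetilde T_{\Omega,A}b_Q&=\mathcal C_Q-\sum_\mu(\partial_\mu A_Q)\,T_\mu b_Q.\label{split2}
\end{align}

\begin{lemma}\label{common}
The function $\sum_Q\mathcal C_Q$ is admissible.
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$ and $B_Q(x)=P_\ell A(x)-\langle\nabla A\rangle_Q\cdot x$. By Lemma \ref{smooth} and \eqref{B1},
$$|A_Q-B_Q|\lesssim\ell,\qquad|\nabla B_Q(x)|\lesssim\log(2+|x-c_Q|/\ell).$$
Consequently, for $y\in Q$ and all $z$,
$$A_Q(y+z)-A_Q(y)=B_Q(c_Q+z)-B_Q(c_Q)+O\big(\ell\log(2+|z|/\ell)\big).$$
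The contribution of the error to $\mathcal C_Q$ has norm in $L^1(\R^d\setminus5Q)$ at most a constant times
$$\ell\,\|b_Q\|_1\int_{|z|\ge2\ell}|k(z)|\log(2+|z|/\ell)\,dz\lesssim|Q| .$$
The main term contributes $(\Omega L_Q)*b_Q$, where
$$L_Q(z)=\big(B_Q(c_Q+z)-B_Q(c_Q)\big)|z|^{-d-1}.$$
By the bound on $\nabla B_Q$, these kernels satisfy the hypothesis of Lemma \ref{conv}.
\end{proof}

It remains to treat the second term of \eqref{split1}. Since $f$ is bounded, $F_\mu=\sum_Qb_Q\,\partial_\mu A_Q$ belongs to $L^1\cap L^2$. We use Young's inequality
\begin{equation}\label{young}
st\le s\log s+e^t\qquad(s>0,\ t\ge0)
\end{equation}
with $s=|f|$ and $t=c|\partial_\mu A_Q|$. Together with \eqref{B2} for $n=0$, it gives
$$\|F_\mu\|_1\lesssim\sum_Q\int_Q(|f|+1)|\partial_\mu A_Q|\lesssim\int\Phi(|f|)+\Lambda\lesssim\int\Phi(|f|).$$
By \eqref{seeger}, $|\{|\sum_\mu T_\mu F_\mu|>1/4\}|\lesssim\int\Phi(|f|)$. Now \eqref{weak1} follows from Theorem \ref{thm1}, \eqref{CZ}, \eqref{split1} and Lemma \ref{common}.\qed

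\subsection{Proof of \eqref{weak2}}

Fix $\mu$, and put $a=\partial_\mu A$ and $a_Q=a-\langle a\rangle_Q=\partial_\mu A_Q$. By Theorem \ref{thm1}, \eqref{CZ}, \eqref{split2} and Lemma \ref{common}, it suffices to show that $\sum_Qa_Q\,T_\mu b_Q$ is admissible.

Expand $T_\mu b_Q$ by \eqref{uv} with $L_Q(z)=z_\mu|z|^{-d-1}$. This time $L_{Q,n}/C$ satisfies the hypothesis of Lemma \ref{key}, with no factor $n$. Both $u_{Q,n}$ and $v_{Q,n}$ are supported in $2^{n+3}Q$.

\medskip
\noindent\textbf{Contribution of $v_{Q,n}$.} Apply \eqref{young} to $4^ns$ and divide by $4^n$. For $s>2^{n/8}$ this gives $st\le17s\log s+4^{-n}e^t$. Take $t=c|a_Q(x)|$ and $s=|\Omega^n(x-y)|$, wherever the latter is nonzero, and integrate against $|L_{Q,n}(x-y)b_Q(y)|\,dx\,dy$. By \eqref{B2},
$$\|a_Qv_{Q,n}\|_1\lesssim|Q|\Big(\int_{\{|\Omega|>2^{n/8}\}}|\Omega|\log|\Omega|\,d\theta+2^{-n}\Big).$$
Since $\Omega\in L(\log L)^2$, the sum over $n$ and $Q$ is $\lesssim\Lambda$.

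\medskip
\noindent\textbf{Contribution of $u_{Q,n}$.} Put $\kappa=2^{-n/4}$. As $a$ is real,
$$a_Q=\frac{e^{i\kappa a_Q}-1}{i\kappa}+O(\kappa\,a_Q^2).$$
We have $|u_{Q,n}|\lesssim2^{n/8}2^{-nd}\chi_{2^{n+3}Q}$. So, by \eqref{B2}, the error terms have total $L^1$ norm at most a constant times
$$\sum_{n\ge1}\sum_Q2^{-n/4}\|a_Q^2\,u_{Q,n}\|_1\lesssim\sum_{n\ge1}n^22^{-n/8}\Lambda\lesssim\Lambda .$$
For fixed $n$, the main terms add up to
$$\frac1{i\kappa}\Big(e^{i\kappa a}\sum_Qe^{-i\kappa\langle a\rangle_Q}u_{Q,n}-\sum_Qu_{Q,n}\Big).$$
The factor $e^{i\kappa a}$ has modulus one, and the constants $e^{-i\kappa\langle a\rangle_Q}$ can be absorbed into $L_{Q,n}$. By Lemma \ref{key}, this function has $L^2$ norm
$$\lesssim2^{n/4}\,2^{-n/2}\,2^{n/8}\Lambda^{1/2}=2^{-n/8}\Lambda^{1/2},$$
which is summable in $n$. Thus $\sum_Qa_Q\,T_\mu b_Q$ is admissible, and \eqref{weak2} follows.\qed

\subsection{Proof of Corollary \ref{cor}}

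Let $1<p\le3/2$, and let $f$ be bounded with compact support. Split $f$ at height $\lambda$. Theorem \ref{thm1} and \eqref{weak1} give
$$|\{|T_{\Omega,A}f|>2\lambda\}|\lesssim\int_{\{|f|>\lambda\}}\Phi(|f|/\lambda)+\lambda^{-2}\int_{\{|f|\le\lambda\}}|f|^2 .$$
Integrating against $\lambda^{p-1}d\lambda$, we obtain
$$\|T_{\Omega,A}f\|_p^p\lesssim\Big(\int_1^\infty\Phi(t)\,t^{-p-1}dt+\frac1{2-p}\Big)\|f\|_p^p\lesssim p'^2\|f\|_p^p .$$
So $T_{\Omega,A}$ has norm $\lesssim p'^2$ on $L^p$. The same computation with \eqref{weak2}, and $t$ in place of $\Phi(t)$, shows that $\widetilde T_{\Omega,A}$ has norm $\lesssim p'$. Riesz--Thorin interpolation extends both bounds to $3/2\le p\le2$. For $p>2$, the operator $T_{\Omega,A}$ is the transpose of $-\widetilde T_{\Omega(-\cdot),A}$, whose norm on $L^{p'}$ is $\lesssim p$.\qed

\end{document}
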